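# Additivity of constructible factorization algebras on topologically stratified spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that constructible factorization algebras on $X\times Y$ are the same as constructible factorization algebras on $X$ with values in those on $Y$, for all locally conical topological stratified spaces with compact links. No smooth structure and no supply of "good disks" is needed. One ingredient is that the Weiss topology of such a space is hypercomplete. We also show that additivity and gluing can fail without constructibility.

## 1. Introduction

Ginot conjectured [Gi, §6.1] that, for stratified spaces $X$ and $Y$, the pushforward $(\pi_*F)(U)(V)=F(U\times V)$ is an equivalence

$$\pi_*:\mathrm{Fact}^c_{X\times Y}(\mathcal V)\longrightarrow \mathrm{Fact}^c_X\big(\mathrm{Fact}^c_Y(\mathcal V)\big).\tag{1}$$

Here $\mathrm{Fact}^c$ denotes constructible factorization algebras.

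### Previous results

For Euclidean spaces, (1) is the Dunn–Lurie theorem [HA, 5.1.2.2]. For unstratified manifolds see [Gi, Prop. 18] and [AB].

Carmona and Švraka [CS] proved (1) for smooth manifolds with corners and presentably symmetric monoidal $\mathcal V$. They also allow linear flag singularities, under good-cover hypotheses. They announced an extension by Švraka to conically smooth spaces, and [SSW] cites her thesis for additivity. I have not seen that thesis, and I regard the conically smooth case as her result.

The foundations in [KSW] assume a conically smooth structure and "enough good disks", which requires bases of disks closed under intersection. The second assumption ensures that a factorization algebra is determined by its values on disks. Whether this holds without the assumption is recorded as unknown in [SSW, §2.2].

### New results

We work with *cone-like spaces* (Definition 2.1), which are locally homeomorphic to $\mathbb R^k\times C(L)$, compatibly with the strata. They include manifolds with corners, conically smooth spaces, and all topologically stratified spaces with compact links. Many have no conically smooth structure. An example is the suspension of Freedman's $E_8$-manifold, whose top stratum has nonzero Kirby–Siebenmann class.

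Call a locally small symmetric monoidal ∞-category *admissible* if it has sifted colimits and $\otimes$ preserves them in each variable.

**Theorem A.** *Let $X,Y$ be cone-like and let $\mathcal V$ be admissible. Then $\mathrm{Fact}^c_Y(\mathcal V)$ is admissible under the pointwise tensor product, and (1) is a symmetric monoidal equivalence.*

Let $\mathbb E_X$ be the ∞-operad obtained from the operad of disjoint disks in $X$ by inverting isotopy equivalences. For $X=\mathbb R^p\times\mathbb R_{\ge0}^q$ this is the generalized Swiss-cheese operad, by [CS, §§2, 4] and the independence of basis proved in §5.

**Theorem B.** *For cone-like $X,Y$, the product of disks exhibits $\mathbb E_{X\times Y}$ as the Boardman–Vogt tensor product $\mathbb E_X\otimes\mathbb E_Y$.*

The next theorem removes the need for good disks.

**Theorem C.** *Let $X$ be a locally compact Hausdorff space whose compact subsets are metrizable and of finite covering dimension. Then the ∞-topos of Weiss sheaves on $X$ is hypercomplete.*

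We also deduce that constructible factorization algebras glue on every cone-like space (Corollary 6.1). Whether arbitrary factorization algebras glue is posed as an open problem in [CS, §4]. For general coefficients they do not.

**Theorem D.** *Let $I=(0,1)$. There are a presentably symmetric monoidal $\mathcal V$ and factorization algebras $F,G$ on $I$ that are not the restrictions of any factorization algebra on $I\sqcup I$. Thus, without constructibility, gluing fails, and additivity fails for $I\times\{1,2\}$.*

The use of wreath products in §5 comes from Lurie's proof of Dunn additivity, as in [Har] and [CS]. The principle that constructibility implies descent on disks is known in the smooth setting [AFT, KSW]. Here we derive it from homotopy invariance of hypersheaves ([HA, §A.2], see also [HPT]), which avoids spaces of embeddings altogether.

## 2. Definitions and quoted results

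### Disks

A *stratified space* is a Hausdorff space with a partition into subsets called strata. Products carry the product partition. Write $C(L)$ for the open cone on $L$, with $C(\emptyset)$ a point.

**Definition 2.1.** An open set $D$ is a *disk* if there is a homeomorphism $D\cong\mathbb R^k\times C(L)$, with $L$ compact, metrizable and of finite covering dimension, such that:

1. the *core* $c(D)=\mathbb R^k\times\{\text{vertex}\}$ is the intersection of $D$ with a stratum;
2. the intersection of $D$ with each stratum is invariant under translations of $\mathbb R^k$ and dilations of $C(L)$.

A stratified space is *cone-like* if every point lies in the core of a disk.

Disks are connected, and they form a basis of a cone-like space. Cone-like spaces satisfy the hypotheses of Theorem C. Since $C(L)\times C(L')\cong C(L*L')$, a product of disks is a disk whose core is the product of the cores. So cone-like spaces are closed under products, as well as open subsets and disjoint unions.

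The core is the only nonempty intersection of $D$ with a stratum that is closed in $D$. Hence it does not depend on the chart. Moreover, if a disk $D\subseteq D'$ meets $c(D')$, then $c(D)=D\cap c(D')$.

A *multidisk* is a finite, possibly empty, disjoint union of disks. A *center* of a multidisk is a set consisting of one point from the core of each component. An inclusion of multidisks is an *isotopy equivalence* if they have a common center. For disks this is the usual condition that the smaller one meets the deepest stratum of the larger. For quadrants in a manifold with corners, it says that they are diffeomorphic.

A poset $\mathcal T$ of multidisks in $Z$, ordered by inclusion, is *adapted* if for each finite $S\subseteq Z$ and open $N\supseteq S$ some $T\in\mathcal T$ has center $S$ and lies in $N$. In that case $\{T\in\mathcal T:S\subseteq T\}$ is cofiltered.

If $\mathcal B$ is a basis consisting of disks, let $\mathcal D_{\mathcal B}(O)$ be the poset of multidisks in the open set $O$ with components in $\mathcal B$. It is adapted in $O$.

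### Factorization algebras

Any family of open sets defines a coloured operad. It has one operation $(U_i)_i\to U$ if the $U_i$ are pairwise disjoint subsets of $U$, and none otherwise. A *prefactorization algebra* is an algebra over the operad of all open sets.

A *Weiss cover* of $U$ is a family of open subsets such that each finite subset of $U$, including $\emptyset$, lies in a member. A *factorization algebra* is a prefactorization algebra $F$ satisfying:

- *multiplicativity:* $\bigotimes_iF(U_i)\to F(\bigsqcup_iU_i)$ is an equivalence for each finite disjoint family;
- *Weiss codescent:* $F(U)$ is the colimit of $F$ over the sieve generated by any Weiss cover of $U$.

It is *constructible* if it inverts isotopy equivalences of disks. Proposition 4.3 shows that this can be tested on any basis of disks. In particular, our definition agrees with that of [CS] on manifolds with corners.

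We write $\mathrm{Alg}^c_{\mathcal B}(\mathcal V)$ for the $\mathcal B$-algebras that invert isotopy equivalences, and $\mathcal S$ for the ∞-category of spaces.

Let $W(X)$ be the set of finite subsets of $X$, including $\emptyset$. Topologize it with the basis of sets $W(U)$, for $U\subseteq X$ open. This basis is closed under finite intersections, and the $W(U_i)$ cover $W(U)$ exactly when the $U_i$ form a Weiss cover of $U$. Hence Weiss sheaves on $X$ are the same as sheaves on $W(X)$. We write $H(U)$ for $H(W(U))$. A functor $F$ satisfies Weiss codescent exactly when every $\mathrm{Map}(F(-),v)$ is such a sheaf.

### Quoted results

Sheaves take values in $\mathcal S$.

**(F1)** A map of sheaves on a topological space is ∞-connective if and only if it is an equivalence on stalks [HA, A.3.9]. On a separable metrizable space of finite covering dimension, every sheaf is hypercomplete [HTT, 7.2.3.6, 7.2.1.12].

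**(F2)** Let $\Phi$ be a presheaf on the closed subsets of a compact Hausdorff space $Q$. Suppose that $\Phi(\emptyset)\simeq *$, that $\Phi(C\cup C')\simeq\Phi(C)\times_{\Phi(C\cap C')}\Phi(C')$, and that $\Phi(C)$ is the colimit of $\Phi$ over the closed neighbourhoods of $C$. Then there is a sheaf on $Q$ with global sections $\Phi(Q)$ and stalks $\Phi(\{q\})$ [HTT, 7.3.4.9].

**(F3)** Let $T$ be any topological space and let $p:T\times\mathbb R\to T$ be the projection. Let $H$ be a hypercomplete sheaf on $T\times \mathbb R$ that is constant on each line $\{\tau\}\times\mathbb R$. Then $p_*H$ is hypercomplete and the counit $p^*p_*H\to H$ is an equivalence [HA, A.2.5]. Locally constant sheaves on $\mathbb R$ are constant [HA, §A.2].

**(F4)** Let $j:\mathcal O\to\mathcal O'$ be a map of ∞-operads and $A$ an $\mathcal O$-algebra in $\mathcal V$. For each colour $c$ of $\mathcal O'$, consider the diagram $\bigotimes_iA(x_i)$ indexed by the operations $(jx_i)_i\to c$. Suppose each such diagram has a colimit preserved by all functors $v\otimes-$. Then these colimits are the values of an algebra $j_!A$ with $\mathrm{Map}(j_!A,F)\simeq\mathrm{Map}(A,j^*F)$ [HA, 3.1.1.16, 3.1.3.2, 3.1.3.3].

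If $\mathcal V$ is admissible, then so is $\mathrm{Alg}_{\mathcal O}(\mathcal V)$, with tensor products and sifted colimits computed colourwise [HA, 3.2.3.1, 3.2.4.4].

**(F5)** An essentially surjective map of ∞-operads that induces an equivalence on algebras in $(\mathcal S,\times)$ is an equivalence ([Har, 4.1.23], restated in [CS, App. C]).

Lurie's wreath product theorem is stated in §5.

## 3. The Weiss topology is hypercomplete

**Lemma 3.1.** *Let $X$ be locally compact, separable, metrizable and finite-dimensional. A sheaf $E$ on $W(X)$ with contractible stalks has a global section.*

*Proof.* Choose a metric on $X$ whose closed balls are compact. Let $\mathcal K$ be the space of compact subsets of $X$ with the Hausdorff metric, with $\emptyset$ at infinite distance from all other points. Call a subset of $\mathcal K$ *lower* if it is closed under passing to compact subsets. In this proof, "compact lower" and "open lower" refer to the metric topology on $\mathcal K$.

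*Step 1: evaluation on compact lower sets.* Let $Q$ be compact lower. Its open $\varepsilon$-neighbourhood $Q^\varepsilon$ and its closed $\varepsilon$-neighbourhood are both lower. Indeed, if $d(K,K')=\delta<\infty$ and $\emptyset\ne T\subseteq K$, then $T$ is within $\delta$ of $\{x\in K':d(x,T)\le\delta\}$. The closed neighbourhood is compact, because its members all lie in one compact subset of $X$.

For finite $S$, let ${\downarrow}S$ be its set of subsets. Then $({\downarrow}S)^\varepsilon\cap W(X)=W(N_\varepsilon S)$, where $N_\varepsilon S$ is the open $\varepsilon$-neighbourhood of $S$ in $X$. It follows that $\Omega\cap W(X)$ is open in $W(X)$ for every open lower $\Omega$. Put

$$E(\Omega)=E(\Omega\cap W(X)),\qquad E[Q]=\operatorname*{colim}_{\Omega\supseteq Q\text{ open lower}}E(\Omega).$$

These spaces have three properties.

(a) We have $E[\emptyset]\simeq*$ and $E[Q\cup Q']\simeq E[Q]\times_{E[Q\cap Q']}E[Q']$. By compactness, the sets $Q^\varepsilon\cup Q'^\varepsilon$ and $Q^\varepsilon\cap Q'^\varepsilon$ are neighbourhood bases of the union and the intersection. Now use the sheaf condition and the fact that filtered colimits commute with pullbacks.

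(b) For a cofiltered family, $E[\bigcap Q_i]\simeq\operatorname{colim}E[Q_i]$. This holds because an open set containing the intersection contains some $Q_i$.

(c) The space $E[{\downarrow}S]$ is the stalk $E_S$, so it is contractible.

*Step 2: if all members of $Q$ have at most $n$ points, then $E[Q]\simeq *$.* Induct on $n$, starting with $n=-1$, where $Q$ is empty. Let $Q'\subseteq Q$ be the compact lower set of members with fewer than $n$ points. For closed $C\subseteq Q$, the set $C\cup Q'$ is compact lower. Put $\Phi(C)=E[C\cup Q']$.

By induction, (a) and (b), $\Phi$ satisfies the hypotheses of (F2). The stalk of the resulting sheaf at $S\in Q$ is

$$E[{\downarrow}S\cup Q']\simeq E[{\downarrow}S]\times_{E[{\downarrow}S\cap Q']}E[Q'],$$

which is contractible by (c) and induction.

The space of $k$-point subsets of $X$ is locally homeomorphic to open subsets of $X^k$. So the compact metric space $Q$ is a finite union of finite-dimensional subspaces, and is therefore finite-dimensional. By (F1) the sheaf is terminal. Thus $E[Q]=\Phi(Q)\simeq*$.

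*Step 3: construction of a section.* Let $(K_n)$ be an increasing sequence of compact sets with union $X$. Let $R_n$ be the compact lower set of subsets of $K_n$ with at most $n$ points. Starting from $Q_0=\emptyset$, we construct open lower sets $\Omega_n$ and compact lower sets $Q_n$ with

$$Q_{n-1}\cup R_n\subseteq\Omega_n\subseteq Q_n,$$

together with classes $e_n\in\pi_0E[Q_n]$ restricting to $e_{n-1}$.

By Step 2, both $E[R_n]$ and $E[R_n\cap Q_{n-1}]$ are contractible. By (a), $e_{n-1}$ extends to $Q_{n-1}\cup R_n$. It therefore extends to $(Q_{n-1}\cup R_n)^{2\varepsilon}$ for some $\varepsilon>0$. Let $\Omega_n$ and $Q_n$ be the open and closed $\varepsilon$-neighbourhoods, and restrict to obtain $e_n$.

The increasing open sets $\Omega_n\cap W(X)$ cover $W(X)$, so $E(W(X))\simeq\lim_nE(\Omega_n)$. The $e_n$ give an element of $\lim_n\pi_0E(\Omega_n)$. For a tower of spaces the map $\pi_0\lim\to\lim\pi_0$ is surjective, so $E$ has a global section. ∎

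**Proof of Theorem C.** Let $f:H\to H'$ be ∞-connective, and let $U\subseteq X$ be open and relatively compact. The fibre of $f$ over any section in $H'(U)$ is a sheaf on $W(U)$ with contractible stalks. By Lemma 3.1, $H(U)\to H'(U)$ is surjective on $\pi_0$.

The iterated diagonals of $f$ are also ∞-connective, so the same holds for them. A map of spaces is an equivalence if it and all its iterated diagonals are surjective on $\pi_0$. Hence $H(U)\simeq H'(U)$.

For general $U$, the set $W(U)$ is the directed union of the $W(U')$ with $U'\subseteq U$ open and relatively compact. Taking limits shows that $f$ is an equivalence. ∎

A *resolution* of an open set $O$ is a poset-indexed diagram of open subsets $O_p\subseteq O$ such that $\{p:S\subseteq O_p\}$ is weakly contractible for each finite $S\subseteq O$. Adapted families are examples.

**Corollary 3.2.** *Let $X$ be as in Theorem C and let $(O_p)$ be a resolution of $O\subseteq X$. Then $H(O)\simeq\lim_pH(O_p)$ for every Weiss sheaf $H$. Hence $F(O)\simeq\operatorname{colim}_pF(O_p)$ for every $F$ satisfying Weiss codescent.*

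*Proof.* The stalk of the sheaf $\operatorname{colim}_pW(O_p)$ at $S$ is the classifying space of $\{p:S\subseteq O_p\}$. So its map to $W(O)$ is an equivalence on stalks, and hence an equivalence. ∎

## 4. Constructibility implies descent

Throughout this section $Z$ is cone-like.

**Proposition 4.1.** *Let $\mathcal T$ be adapted in $Z$, and let $G:\mathcal T^{op}\to\mathcal S$ invert isotopy equivalences. Then $G$ extends to a Weiss sheaf $H$ on $Z$ that inverts all isotopy equivalences of multidisks.*

*Proof.* Let $H$ be the image of $G$ under the colimit-preserving functor from presheaves on $\mathcal T$ to sheaves on $W(Z)$ that sends $T$ to $W(T)$. The unit maps $G(T)\to H(T)$ induce

$$\operatorname*{colim}_{T\supseteq S}G(T)\longrightarrow H_S .$$

This is an equivalence, because both sides preserve colimits in $G$ and it is an equivalence on representables. The members of $\mathcal T$ with center $S$ form a neighbourhood basis of $S$, and inclusions among them are isotopy equivalences. Therefore

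$$G(T)\xrightarrow{\ \simeq\ }H_S\quad\text{whenever $S$ is a center of }T\in\mathcal T.\tag{2}$$

*Step 1: $H$ is constant along motions within strata.* Let $\gamma(t)=\{\gamma_1(t),\dots,\gamma_n(t)\}$ for $t\in\mathbb R$, where each $\gamma_i$ is a path in one stratum and the $n$ points are distinct at all times. Given $t_0$, choose $T\in\mathcal T$ with center $\gamma(t_0)$. By Definition 2.1(1), $\gamma(t)$ is a center of $T$ for all $t$ in an interval $J$ around $t_0$.

The unit gives a map from the constant sheaf $G(T)$ on $J$ to $(\gamma^*H)|_J$. By (2) it is an equivalence on stalks, hence an equivalence by (F1). So $\gamma^*H$ is locally constant, and therefore constant.

*Step 2: for any multidisk $D$ with center $S$, the map $H(D)\to H_S$ is an equivalence.* Choose charts on the components of $D$ in which the points of $S$ are the origins. For $z=(u,[s,l])\in\mathbb R^k\times C(L)$, put

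$$\rho(z)=|u|+s,\qquad \lambda z=(\lambda u,[\lambda s,l]),\qquad e_t(z)=\frac{1}{1+|t|\rho(z)}\,z .$$

Then $e_0$ is the identity. For $t\neq0$, the map $e_t$ is a stratum-preserving homeomorphism of $D$ onto $D_t=\{\rho<1/|t|\}$. The sets $D_t$ form a neighbourhood basis of $S$, because the links are compact.

The map $h:W(D)\times\mathbb R\to W(D)$ given by $h(S',t)=e_t(S')$ is continuous. Let $\widetilde H$ be the hypercompletion of $h^*(H|_{W(D)})$. Hypercompletion does not change the restriction to a line, by (F1). So $\widetilde H$ is constant on each line by Step 1.

Let $i_t$ be the inclusion of $W(D)\times\{t\}$. By (F3), $i_t^*\widetilde H\simeq p_*\widetilde H$ is hypercomplete, and the second map in

$$H(D)\xrightarrow{\ a\ }\Gamma(W(D)\times\mathbb R,\widetilde H)\xrightarrow{\ b_t\ }\Gamma(W(D),i_t^*\widetilde H)$$

is an equivalence. For $t=0$ the composite is the identity, so $a$ is an equivalence. For $t\ne0$, the map $hi_t$ is an open embedding onto $W(D_t)$, and the composite is the restriction $H(D)\to H(D_t)$. This restriction is therefore an equivalence. Letting $t\to\infty$ proves Step 2.

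Step 2 and (2) give $G(T)\simeq H(T)$ for $T\in\mathcal T$. Applying Step 2 to a common center shows that $H$ inverts every isotopy equivalence. ∎

Write $L\mathcal T$ for the ∞-categorical localization of $\mathcal T$ at the isotopy equivalences.

**Corollary 4.2.** *Let $\mathcal T$ be adapted in $Z$.*

1. *If $P\to\mathcal T$ is a resolution of $Z$, then $P\to L\mathcal T$ is cofinal.*
2. *The ∞-category $L\mathcal T$ is sifted.*

*Proof.* (1) We must show that restriction to $P$ preserves the limit of every presheaf $G$ on $L\mathcal T$. Localizations are cofinal, so that limit can be computed on $\mathcal T$. By Proposition 4.1 and Corollary 3.2, the limits over $\mathcal T$ and over $P$ are both $H(Z)$.

(2) The family $\mathcal T\times\mathcal T$ is adapted in $Z\sqcup Z$, and $T\mapsto T\sqcup T$ is a resolution of $Z\sqcup Z$. By (1), the diagonal

$$\mathcal T\to L(\mathcal T\times\mathcal T)\simeq L\mathcal T\times L\mathcal T$$

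is cofinal. Since $\mathcal T\to L\mathcal T$ is cofinal, the diagonal of the nonempty ∞-category $L\mathcal T$ is cofinal. ∎

**Proposition 4.3.** *Let $\mathcal B$ be a basis of disks of $Z$, and let $\mathcal V$ be admissible.*

1. *Let $F$ be a prefactorization algebra that inverts isotopy equivalences in $\mathcal B$. It is a factorization algebra if and only if, for every open $O$,*
$$\operatorname*{colim}_{D_1\sqcup\dots\sqcup D_n\in\mathcal D_{\mathcal B}(O)}F(D_1)\otimes\dots\otimes F(D_n)\xrightarrow{\ \simeq\ }F(O).\tag{3}$$
*In that case $F$ is constructible.*
2. *The ∞-category $\mathrm{Fact}^c_Z(\mathcal V)$ is admissible under the pointwise tensor product. Restriction $\mathrm{Fact}^c_Z(\mathcal V)\to\mathrm{Alg}^c_{\mathcal B}(\mathcal V)$ is a symmetric monoidal equivalence.*

*Proof.* Write $\mathcal D=\mathcal D_{\mathcal B}$, and let $j$ be the inclusion of $\mathcal B$ in the operad of all open sets. For $A\in\mathrm{Alg}^c_{\mathcal B}(\mathcal V)$, the diagram in (F4) at $O$ is

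$$\mathcal D(O)\to\mathcal V,\qquad \textstyle\bigsqcup_iD_i\mapsto\bigotimes_iA(D_i).$$

It factors through the sifted ∞-category $L\mathcal D(O)$. So its colimit exists and is preserved by tensoring, and $F=j_!A$ exists.

A multidisk $D\in\mathcal D(Z)$ is terminal in $\mathcal D(D)$. Hence $A\simeq j^*F$, and $F$ is multiplicative on $\mathcal D(Z)$. Since $\mathcal D(O\sqcup O')=\mathcal D(O)\times\mathcal D(O')$, taking colimits shows that $F$ is multiplicative on all open sets.

Fix $v\in\mathcal V$. Apply Proposition 4.1 to $G=\mathrm{Map}(F(-),v)|_{\mathcal D(Z)}$ to obtain a Weiss sheaf $H$. By Corollary 3.2,

$$\mathrm{Map}(F(O),v)\simeq\lim_{D\in\mathcal D(O)}G(D)\simeq H(O),$$

naturally in $O$. Thus $j_!A$ is a constructible factorization algebra.

For $F$ as in (1), condition (3) says that the counit $j_!j^*F\to F$ is an equivalence. So (3) implies that $F$ is a constructible factorization algebra. Conversely, every factorization algebra satisfies (3), by Corollary 3.2 and multiplicativity. This proves (1), and shows that $j_!$ and $j^*$ are inverse equivalences.

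Because $L\mathcal D(O)$ is sifted, condition (3) holds for the unit and is preserved by pointwise tensor products. So $\mathrm{Fact}^c_Z(\mathcal V)$ is a symmetric monoidal subcategory, and restriction is symmetric monoidal. Finally, $\mathrm{Alg}^c_{\mathcal B}(\mathcal V)$ is closed under colourwise sifted colimits, so it is admissible by (F4). ∎

## 5. Proof of Theorem B

Let $\mathbb E_{\mathcal B}$ be the localization of the operad $\mathcal B$ at its isotopy equivalences. Thus $\mathrm{Alg}_{\mathbb E_{\mathcal B}}=\mathrm{Alg}^c_{\mathcal B}$, and $\mathbb E_Z$ is the case of all disks. Every disk contains a member of $\mathcal B$ that meets its core, so $\mathbb E_{\mathcal B}\to\mathbb E_Z$ is essentially surjective. By Proposition 4.3 and (F5), it is an equivalence.

Let $\mathcal B_X,\mathcal B_Y$ be the families of all disks in $X$ and $Y$. Let $\mathcal B$ be the basis of $X\times Y$ consisting of the *boxes* $U\times V$, with $U\in\mathcal B_X$ and $V\in\mathcal B_Y$. An inclusion of boxes is an isotopy equivalence exactly when both factors are. The product therefore induces an essentially surjective map $\mathbb E_X\otimes\mathbb E_Y\to\mathbb E_{\mathcal B}$. By (F5), it suffices to prove that

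$$\mathrm{Alg}^c_{\mathcal B}(\mathcal S)\longrightarrow\mathrm{Alg}^c_{\mathcal B_X}\big(\mathrm{Alg}^c_{\mathcal B_Y}(\mathcal S)\big)\tag{4}$$

is an equivalence.

### The wreath product

The objects of the category of operators $\mathcal B^\otimes$ are finite tuples $O=(O_k)_{k\in K}$ of members of $\mathcal B$. A morphism is a partially defined map of index sets such that the entries sent to a given entry are pairwise disjoint subsets of it. A $\mathcal B$-algebra in $\mathcal S$ is the same as a *monoid*: a functor $M:\mathcal B^\otimes\to\mathcal S$ for which the projections give $M(O)\simeq\prod_kM(O_k)$ [HA, 2.4.2.5].

The wreath product $\mathcal C=\mathcal B_X^\otimes\wr\mathcal B_Y^\otimes$ has objects

$$w=\big(U_i;\,(V_{ij})_{j\in J_i}\big)_{i\in I}.$$

We call $i$ a *column*, which is empty if $J_i=\emptyset$. We call $b=(i,j)$ a *box* of $w$, and also regard it as the object $(U_i;V_{ij})$.

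A morphism consists of a morphism $\alpha:(U_i)\to(U'_{i'})$ in $\mathcal B_X^\otimes$ and, for each $i$ in the domain of $\alpha$, a morphism $\beta_i:(V_{ij})_j\to(V'_{\alpha(i)j'})_{j'}$ in $\mathcal B_Y^\otimes$. It is *total* if $\alpha$ and all $\beta_i$ are defined everywhere.

For a set $I_0$ of columns and a set $R$ of boxes in those columns, there is a *projection* $w\to w(I_0,R)$ that discards everything else. Every morphism factors uniquely as a projection followed by a total morphism.

A functor $M:\mathcal C\to\mathcal S$ is a *monoid* if the projections give $M(w)\simeq\prod_bM(b)$. It is *constructible* if it inverts isotopy equivalences between single boxes. Write $\mathrm{Mon}^c$ for constructible monoids.

**Wreath product theorem** ([HA, 2.4.4.3], in the form [Har, 4.3.11]). *Restriction along $\mathcal B_X^\otimes\times\mathcal B_Y^\otimes\to\mathcal C$ identifies monoids on $\mathcal C$ with $\mathrm{Alg}_{\mathcal B_X}(\mathrm{Alg}_{\mathcal B_Y}(\mathcal S))$.*

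Let $\varphi:\mathcal C\to\mathcal B^\otimes$ send $w$ to $(U_i\times V_{ij})_{i,j}$. The theorem identifies (4) with

$$\varphi^*:\mathrm{Mon}^c(\mathcal B^\otimes)\to\mathrm{Mon}^c(\mathcal C).$$

Let $\mathcal C'\subseteq\mathcal C$ be the full subcategory in which the $U_i$ are pairwise disjoint, and put $\psi=\varphi|_{\mathcal C'}$. Define constructible monoids on $\mathcal C'$ by the same conditions.

**Lemma 5.1.** *Restriction $\mathrm{Mon}^c(\mathcal C)\to\mathrm{Mon}^c(\mathcal C')$ is fully faithful.*

*Proof.* It suffices to show that every monoid $M$ on $\mathcal C$ is right Kan extended from $\mathcal C'$. Fix $w\in\mathcal C$. Let $\mathcal I\subseteq w/\mathcal C'$ be the poset of projections $w\to w(I_0,R)$ whose target lies in $\mathcal C'$.

The source of a total morphism into $\mathcal C'$ lies in $\mathcal C'$. So the factorization of morphisms gives a right adjoint to the inclusion $\mathcal I\subseteq w/\mathcal C'$. The limit of $M$ over $w/\mathcal C'$ can therefore be computed on $\mathcal I$.

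The projections to single boxes form a discrete subposet of $\mathcal I$. The monoid condition says that $M|_{\mathcal I}$ is right Kan extended from this subposet. Hence the limit is $\prod_bM(b)\simeq M(w)$. ∎

**Lemma 5.2.** *The functor $\psi^*:\mathrm{Mon}^c(\mathcal B^\otimes)\to\mathrm{Mon}^c(\mathcal C')$ is an equivalence.*

*Proof.* We show that left Kan extension $\psi_!$ is an inverse. Fix $M\in\mathrm{Mon}^c(\mathcal C')$ and $O=(O_k)_{k\in K}\in\mathcal B^\otimes$.

*Step 1: a formula for $\psi_!M$.* The comma category $\psi/O$ consists of pairs $(w,f:\psi w\to O)$. Let $\mathcal A(O)$ be the full subcategory where $f$ is defined on all boxes. Let $\mathcal T(O)\subseteq\mathcal A(O)$ be the full subcategory where, in addition, no column is empty.

Given $(w,f)$, form $w^\flat$ by discarding the boxes on which $f$ is undefined, keeping all columns. Form $w^\natural$ by then deleting the empty columns. This gives a natural zigzag in $\psi/O$,

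$$w\longrightarrow w^\flat\longleftarrow w^\natural.\tag{5}$$

A morphism from $(w,f)$ to an object of $\mathcal A(O)$ is defined on exactly the boxes on which $f$ is defined. So it factors uniquely through $w^\flat$. A morphism from an object of $\mathcal T(O)$ to $w^\flat$ is total and hits no empty column. So it factors uniquely through $w^\natural$.

Thus the inclusion $\mathcal A(O)\to\psi/O$ and the functor $\natural:\mathcal A(O)\to\mathcal T(O)$ are right adjoints, and hence cofinal. By the monoid condition, $M$ inverts $w^\natural\to w^\flat$. Therefore

$$\psi_!M(O)\simeq\operatorname*{colim}_{T\in\mathcal T(O)}M(T).\tag{6}$$

*Step 2: $\mathcal T(O)$ is an adapted family.* Let $\widetilde O=\coprod_kO_k$ be the abstract disjoint union. Taking the union of the boxes identifies $\mathcal T(O)$ with the following poset, up to equivalence: the finite disjoint unions of boxes in $\widetilde O$ whose projections to $X$ are pairwise equal or disjoint.

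Indeed, the columns are recovered by grouping boxes with the same projection. An inclusion of such unions sends each box into a unique box, by connectedness. It sends each column into a unique column, because the target columns have disjoint projections. So it comes from exactly one morphism.

To see that this family is adapted, let $S\subseteq\widetilde O$ be finite. Choose small, pairwise disjoint disks $U_x$ with $x\in c(U_x)$, one for each distinct $X$-coordinate $x$ of a point of $S$. For each $s\in S$, with coordinates $(x,y)$, choose a small disk $V_s$ with $y\in c(V_s)$. The boxes $U_x\times V_s$, each placed in the summand containing $s$, give arbitrarily small members of $\mathcal T(O)$ with center $S$.

*Step 3: $M$ inverts isotopy equivalences $T\subseteq T'$ in $\mathcal T(O)$.* Let $b'$ be a box of $T'$, and let $b$ be the unique box of $T$ inside it. Factor $T\to T'\to b'$ as a projection $T\to w_0$ followed by a total morphism. The only box of $w_0$ is $b$, although $w_0$ may have empty columns.

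So $M$ inverts the projection $w_0\to b$ and its section $b\to w_0$. It inverts the composite $b\to w_0\to b'$ by constructibility. Hence $M(T)\to M(b')$ is the projection to $M(b)$ followed by an equivalence. Taking the product over $b'$ proves the claim.

*Step 4: $\psi_!M$ is a monoid.* For $T\in\mathcal T(O)$, put $T_k=T\cap O_k$. Compose $\psi T\to O$ with the projection to $O_k$, and apply (5) in $\psi/O_k$. This gives natural maps $M(T)\to M(T_k)$. By the monoid condition, they induce $M(T)\simeq\prod_kM(T_k)$.

Finite products in $\mathcal S$ preserve colimits in each variable. So under (6), the map $\psi_!M(O)\to\prod_k\psi_!M(O_k)$ becomes

$$\operatorname*{colim}_{T\in\mathcal T(O)}\ \prod_kM(T_k)\longrightarrow\operatorname*{colim}_{(T_k)\in\prod_k\mathcal T(O_k)}\ \prod_kM(T_k).$$

By Step 2, $\prod_k\mathcal T(O_k)$ is adapted in $\widetilde O$, and its subposet $\mathcal T(O)$ is a resolution of $\widetilde O$. By Step 3, the diagram on the right inverts isotopy equivalences. Corollary 4.2(1) shows that the map is an equivalence.

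*Step 5: conclusion.* A single box $b=(U;V)$ is terminal in $\mathcal T(U\times V)$. So the unit $M\to\psi^*\psi_!M$ is an equivalence on single boxes. It is a map of monoids, so it is an equivalence. This also shows that $\psi_!M$ is constructible. Finally, $\psi^*$ is conservative on monoids, so the counit is an equivalence as well. ∎

By the two lemmas, $\varphi^*$ followed by a fully faithful functor is an equivalence. Hence $\varphi^*$ is an equivalence. This proves Theorem B. ∎

## 6. Proof of Theorem A

Admissibility is Proposition 4.3(2). The product of open sets is a bifunctor of operads. It therefore defines a symmetric monoidal functor $\pi_*$ from prefactorization algebras on $X\times Y$ to prefactorization algebras on $X$ with values in those on $Y$. We first check that it restricts to a functor (1).

Let $F\in\mathrm{Fact}^c_{X\times Y}(\mathcal V)$, and let $U\subseteq X$ and $V\subseteq Y$ be open. The diagrams $D\mapsto D\times V$ on $\mathcal D_{\mathcal B_X}(U)$ and $D'\mapsto U\times D'$ on $\mathcal D_{\mathcal B_Y}(V)$ are resolutions of $U\times V$. By Corollary 3.2,

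$$\operatorname*{colim}_{D}F(D\times V)\ \simeq\ F(U\times V)\ \simeq\ \operatorname*{colim}_{D'}F(U\times D').\tag{7}$$

The expression $F(U\times V)$ is multiplicative in each variable. Together with (7), this shows that it inverts isotopy equivalences of disks in either variable, when the other variable is any open set.

The second equivalence in (7) is condition (3) for $F(U\times-)$. So $\pi_*F$ takes values in $\mathrm{Fact}^c_Y(\mathcal V)$.

Now consider condition (3) for $\pi_*F$ itself. After localizing the index category, its colimit is a sifted colimit in $\mathrm{Fact}^c_Y(\mathcal V)\simeq\mathrm{Alg}^c_{\mathcal B_Y}(\mathcal V)$. So the condition can be checked by evaluating at disks $V$, where it is the first equivalence in (7). By Proposition 4.3(1), $\pi_*F$ is a constructible factorization algebra.

We obtain a commutative square of symmetric monoidal functors

$$\begin{array}{ccc}
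\mathrm{Fact}^c_{X\times Y}(\mathcal V)&\xrightarrow{\ \pi_*\ }&\mathrm{Fact}^c_X(\mathrm{Fact}^c_Y(\mathcal V))\\
\downarrow&&\downarrow\\
\mathrm{Alg}^c_{\mathcal B}(\mathcal V)&\longrightarrow&\mathrm{Alg}^c_{\mathcal B_X}(\mathrm{Alg}^c_{\mathcal B_Y}(\mathcal V)).
\end{array}$$

The vertical restrictions are equivalences by Proposition 4.3. The bottom functor is an equivalence by Theorem B. Hence $\pi_*$ is an equivalence. ∎

Taking $X=\mathbb R^n$ gives

$$\mathrm{Fact}^c_{\mathbb R^n\times Y}(\mathcal V)\simeq\mathrm{Alg}_{\mathbb E_n}(\mathrm{Fact}^c_Y(\mathcal V))$$

for every cone-like $Y$. The gluing theorems of [KSW] and [CS] extend as well.

**Corollary 6.1.** *For cone-like $X$ and admissible $\mathcal V$, the presheaf $U\mapsto\mathrm{Fact}^c_U(\mathcal V)$ is a hypersheaf of symmetric monoidal ∞-categories on $X$.*

*Proof.* Let $\mathcal U$ be an ordinary covering sieve of an open set $O$. Let $\mathcal B$ be the basis of $O$ consisting of the disks in $\mathcal U$, and let $\mathcal B_U$ be the family of disks in $U$.

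As in [KSW], we compute $\operatorname{colim}_{U\in\mathcal U}\mathcal B_U$ in the dendroidal model of ∞-operads, which is equivalent to Lurie's [HM]. A tree in the nerve of $\mathcal B$ lies in the nerve of $\mathcal B_U$ exactly when $U$ contains the disk labelling its root. These $U$ form a poset with a least element. So the nerve of $\mathcal B$ is the levelwise homotopy colimit of the nerves of the $\mathcal B_U$, and $\mathcal B\simeq\operatorname{colim}\mathcal B_U$.

It follows that $\mathrm{Alg}^c_{\mathcal B}(\mathcal V)\simeq\lim_U\mathrm{Alg}^c_{\mathcal B_U}(\mathcal V)$. By Proposition 4.3, this is the sheaf condition. Hyperdescent follows because sheaves on $X$ are hypercomplete, by (F1) applied locally. ∎

## 7. Proof of Theorem D

The example is modelled on the fact that a product of spatial locales need not be spatial [Jo, II.2].

**The coefficients.** Consider pairs $(A,B)$ of open subsets of $I$. Call a set $R$ of pairs *saturated* if it is downward closed and closed under Weiss covers in each variable. The second condition means that if $(A_i,B)\in R$ for all members $A_i$ of a Weiss cover of $A$, then $(A,B)\in R$, and symmetrically.

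The saturated sets form a small complete lattice $\mathcal V$, hence a presentable ∞-category. Let $R\otimes R'$ be the saturation of

$$\{(A\cup A',B\cup B'):(A,B)\in R,\ (A',B')\in R'\}.$$

Union with a fixed open set preserves Weiss covers. So for saturated $R''$ and fixed $(A',B')$, the set $\{(A,B):(A\cup A',B\cup B')\in R''\}$ is saturated. Hence the saturation of a product of two sets of pairs depends only on their saturations. It follows that $\otimes$ is a symmetric monoidal structure preserving joins in each variable.

Write $\langle A,B\rangle\in\mathcal V$ for the set of pairs below $(A,B)$. The unit is $\langle\emptyset,\emptyset\rangle$, and

$$\langle A,B\rangle\otimes\langle A',B'\rangle=\langle A\cup A',B\cup B'\rangle.$$

Colimits in $\mathcal V$ are joins. Therefore $F(A)=\langle A,\emptyset\rangle$ and $G(B)=\langle\emptyset,B\rangle$ are factorization algebras on $I$.

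**A saturated set.** Call a subset of $I$ *$n$-small* if it is covered by $n$ closed intervals of length $1/(2n^2)$. Call it *small* if it is $n$-small for some $n\ge1$. The small open sets form a Weiss cover of $I$, and $I$ is not small. By compactness of the space of positions of the intervals, a set is $n$-small if all its finite subsets are. Put

$$R=\{(A,B):A=\emptyset,\text{ or }B=\emptyset,\text{ or }A\cup B\text{ is small}\}.$$

We claim that $R$ is saturated. It is downward closed and symmetric. Suppose that $(A_i,B)\in R$ for all members of a Weiss cover of $A$, but $(A,B)\notin R$. Then $A$ and $B$ are nonempty, and $A\cup B$ is not small.

Since $B$ has positive measure, there is an $m$ such that $B$ is not $n$-small for any $n>m$. For each $n\le m$, choose a finite set $S_n\subseteq A\cup B$ that is not $n$-small. Some nonempty $A_i$ contains the finite set $A\cap\bigcup_{n\le m}S_n$. Then $A_i\cup B$ is not $n$-small for any $n$, which contradicts $(A_i,B)\in R$. This proves the claim.

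**Failure of gluing.** Suppose a factorization algebra $H$ on $I\sqcup I$ restricts to $F$ and $G$. Multiplicativity forces $H(A\sqcup B)=\langle A,B\rangle$. The sets $N\sqcup N$, with $N$ small and open, form a Weiss cover of $I\sqcup I$. Hence

$$\langle I,I\rangle=\bigvee_{N\text{ small open}}\langle N,N\rangle\subseteq R .$$

But $(I,I)\notin R$, a contradiction.

**Failure of additivity.** We have $\mathrm{Fact}_{\{1,2\}}(\mathcal V)\simeq\mathcal V_{\mathbb 1/}\times\mathcal V_{\mathbb 1/}$. The assignment $A\mapsto(F(A),G(A))$ is a factorization algebra on $I$ with values in this category. A preimage under $\pi_*$ would be an $H$ as above, so there is none. ∎

**Remarks.** The same computation shows that the pointwise tensor product $F\otimes G$ fails Weiss codescent. The example does not decide these questions for a fixed target such as chain complexes.

According to the account in [CS], Berry's thesis [Be] (see also [AB]) proves additivity without constructibility for a hypercover version of Weiss codescent. By Theorem C, our example applies to that version too. With the definitions used here, such a statement therefore needs a restriction on $\mathcal V$. I have not been able to compare conventions with those texts in detail, and nothing above uses them.
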